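# A type theory is determined by its models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura proved that the theories over a type theory $T$ correspond to its democratic models. He asked whether $T\mapsto\mathrm{Mod}_T$ is monic and what its image is. We extend his correspondence to all models and answer both parts of the question. In particular, every biequivalence $\mathrm{Mod}_T\simeq\mathrm{Mod}_S$ comes from an equivalence of type theories. No compatibility with the categories of contexts need be assumed, and the non-invertible 2-cells may be discarded.

## 1. Introduction

### Known results

We use the definitions of Uemura [15]. A *type theory* $T$ is a small category with finite limits and a class of exponentiable arrows, called *representable*, which contains the identities and is closed under composition and pullback. A *representable map functor* preserves finite limits, representable arrows, and pushforwards along representable arrows.

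A *model* $M$ is a small category $C$ with a terminal object, together with a representable map functor $A\mapsto A^M$ from $T$ to presheaves on $C$. Morphisms of models preserve terminal objects and context extensions up to isomorphism. Models form a 2-category, and $M\mapsto C$ is a 2-functor $U:\mathrm{Mod}_T\to\mathrm{Cat}_1$ to categories with a terminal object.

The category of *theories* is $\mathrm{Th}_T=\mathrm{Lex}(T,\mathrm{Set})$. The *internal language* $LM$ is the theory $A\mapsto A^M(1)$. An object of $C$ is *contextual* if it is an iterated context extension of $1$, and $M$ is *democratic* if all objects are contextual.

The main theorem of [15] states that $L$ has a left biadjoint and restricts to a biequivalence
$$\mathrm{Mod}^{\mathrm{dem}}_T\simeq\mathrm{Th}_T .$$
Nguyen and Uemura [12] proved the $\infty$-categorical analogue, again for democratic models. They also showed that their $\infty$-categories of models are compactly generated and that $T\mapsto \mathrm{Mod}_T$ sends colimits to limits. Bourke and Jelínek [6] study bicolimit presentations of type theories, and Kaposi and Xie [7] give generalized algebraic presentations of their models.

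Since $\mathrm{Th}_T$ ignores the representable arrows, the 2-category of democratic models cannot determine $T$. Uemura's closing question [15, §8] asks whether
$$\mathrm{Mod}_{(-)}:\mathrm{Rep}^{\mathrm{op}}\to 2\mathrm{CAT}/\mathrm{Cat}_1$$
is monic in a suitable sense, and whether its image can be characterized. To my knowledge, neither part has been answered before.

### New results

The remaining terms in these statements are defined in §§2, 3 and 6.

**Theorem A (the correspondence for all models).**

1. $\mathrm{Mod}_T$ is 2-equivalent, over $\mathrm{Cat}_1$, to the 2-category of comprehensive diagrams of theories $C^{\mathrm{op}}\to\mathrm{Th}_T$.
2. The forgetful 2-functor from models to all diagrams of theories has an explicit left biadjoint $\mathrm{Syn}$. Its unit is fully faithful on contexts and leaves the theory at each context unchanged.

Uemura's theorem follows from the case of one-object diagrams $\langle X\rangle$.

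For a representable map functor $H:S\to T$, write $H^*:\mathrm{Mod}_T\to\mathrm{Mod}_S$ for restriction. Call a transformation $H\Rightarrow H'$ *cartesian* if its naturality squares at representable arrows are pullbacks.

**Theorem B (the image on 1-cells and 2-cells).**

1. The 2-natural transformations $H^*\Rightarrow H'^*$ over $\mathrm{Cat}_1$ correspond bijectively to the cartesian transformations $H\Rightarrow H'$.
2. A 2-functor $\Phi:\mathrm{Mod}_T\to\mathrm{Mod}_S$ over $\mathrm{Cat}_1$ is isomorphic over $\mathrm{Cat}_1$ to some $H^*$ if and only if it preserves generic points and $L\Phi\,\mathrm{Syn}\langle-\rangle:\mathrm{Th}_T\to\mathrm{Th}_S$ preserves limits and filtered colimits.

**Theorem C (reconstruction).**

1. Every 2-functor $\mathrm{Mod}_T\to\mathrm{Mod}_S$ over $\mathrm{Cat}_1$ that is a biequivalence is isomorphic over $\mathrm{Cat}_1$ to $H^*$, for an equivalence of type theories $H$.
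2. Every biequivalence $\mathrm{Mod}_T\to\mathrm{Mod}_S$ whatsoever is equivalent to such an $H^*$, and $H$ is unique up to isomorphism.

Both statements also hold for the $(2,1)$-categories obtained by keeping only the invertible 2-cells.

**Theorem D (the image on objects).** A 2-category is biequivalent to some $\mathrm{Mod}_T$ if and only if it has small conical bilimits and is biequivalent to the 2-category of tight algebras of a context doctrine. The same holds over $\mathrm{Cat}_1$.

By B(1) and C(1), equivalences of type theories and biequivalences over $\mathrm{Cat}_1$ form equivalent groupoids. In this sense $\mathrm{Mod}_{(-)}$ is monic. Theorem D is analogous to the description of varieties by finitary monads: a context doctrine is a kind of pseudomonad whose definition mentions neither representable arrows nor context extension. We treat ordinary type theories throughout and make no claim about $\infty$-type theories.

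**Sources of ideas.** The construction $\mathrm{Syn}$ adapts Street's free fibration [14]. Attaching a theory to each context is related to the contextualization constructions of [2]. Generic points are a form of Lambek's functional completeness [9], and §6 produces a comprehension category in the sense of [5]. Our reconstruction builds on Gabriel–Ulmer duality [4]. Compare Frey's duality for clans [3], where a weak factorization system is supplied as extra data.

## 2. Models as diagrams of theories

Essentially small categories are tacitly replaced by small equivalents.

### Display maps

For a small category $T$ with finite limits, put $E=E_T=\mathrm{Lex}(T,\mathrm{Set})^{\mathrm{op}}$. **Arrows between theories are written in $E$.** Thus $F:M\to N$ induces $LF:LN\to LM$. We use the following standard facts [1, 4].

- $T$ is a full subcategory of $E$, closed under finite limits and retracts, and $X(A)=E(X,A)$. Maps into objects of $T$ detect isomorphisms and colimits.
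- For $B\in T$, every object of $E/B$ is a cofiltered limit of objects of $T/B$. The functor $E(-,B)$ sends cofiltered limits to filtered colimits.
- Every locally finitely presentable category is equivalent to some $E_T^{\mathrm{op}}$.
- A functor $\mathrm{Th}_T\to\mathrm{Th}_S$ preserves limits and filtered colimits exactly when it is restriction along a left exact $H:S\to T$. Writing it as $h:E_T\to E_S$, this means $E_S(hX,A)\cong E_T(X,HA)$.

A *display class* is a class $R$ of arrows of $E$ that contains the isomorphisms, is closed under composition and pullback, and has an essentially small collection of members with each given codomain. Its members are *display maps*.

**Lemma 1.**

(a) If $f:A\to B$ is exponentiable in $T$, evaluation induces a bijection $E/B(X,f_*Z)\cong E/A(X\times_BA,Z)$ for all $X\in E/B$ and $Z\in T/A$.

(b) If $T$ is a type theory, the pullbacks in $E$ of representable arrows form a display class $R_T$.

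*Proof.* Write $X=\lim X_i$, a cofiltered limit with $X_i\in T/B$. Then $X\times_BA=\lim X_i\times_BA$. The bijection in (a) is the filtered colimit of the bijections for the $X_i$.

In (b), only composition needs proof. Let $A\to B$ and $A'\to B'$ be representable. A map $X\times_BA\to B'$ factors through some $X_i\times_BA$. Hence $(X\times_BA)\times_{B'}A'\to X$ is a pullback of the representable arrow $(X_i\times_BA)\times_{B'}A'\to X_i$. ∎

### Diagrams and extensions

Define a 2-category $\mathrm{Diag}^\circ(E)$ as follows.

- An object, or *diagram*, is a small category $C$ with a functor $K:C\to E$.
- A morphism $(C,K)\to(C',K')$ is a functor $F:C\to C'$ with a transformation $\varphi:K'F\Rightarrow K$. It is *tight* if $\varphi$ is invertible.
- A 2-cell $(F,\varphi)\Rightarrow(G,\psi)$ is a transformation $\sigma:F\Rightarrow G$ with $\psi\circ K'\sigma=\varphi$.

The sub-2-category $\mathrm{Diag}(E)$ is obtained by requiring that $C$ have a terminal object and that $F$ preserve it. We write $\langle X\rangle$ for the diagram on the terminal category with value $X$. An arrow $u:Y\to X$ gives a morphism $\langle u\rangle:\langle X\rangle\to\langle Y\rangle$.

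Fix a display class $R$. Let $d:Y\to X$ be a display map and let $b:K\Gamma\to X$. An *extension of $\Gamma$ by $(d,b)$* is a terminal triple
$$(\Delta,\quad p:\Delta\to\Gamma,\quad q:K\Delta\to Y)\qquad\text{with}\qquad dq=b\circ Kp .$$
It is *exact* if this commutative square is a pullback in $E$. When $b$ is an identity we write $\Delta=\Gamma.Y$. The universal property gives two rules.

- An extension by $(d,b)$ is the same as an extension by $(b^*d,\mathrm{id})$.
- (*Pasting.*) If $(\Delta,p,q)$ extends $\Gamma$ by $(d,b)$, and $(\Delta',p',q')$ extends $\Delta$ by $(d',q)$, then $(\Delta',pp',q')$ extends $\Gamma$ by $(dd',b)$.

A diagram is *comprehensive* if all extensions exist and are exact. A morphism $(F,\varphi)$ between such diagrams is *comprehensive* if, for every extension as above, $(F\Delta,Fp,q\varphi_\Delta)$ is an extension of $F\Gamma$ by $(d,b\varphi_\Gamma)$. Equivalently, all comparison maps $F(\Gamma.Y)\to F\Gamma.\varphi_\Gamma^*Y$ are invertible.

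These objects and morphisms, with all 2-cells, form $\mathrm{Comp}(E,R)\subset\mathrm{Diag}(E)$.

### Proof of Theorem A(1)

We show $\mathrm{Mod}_T\simeq\mathrm{Comp}(E_T,R_T)$. Left exact functors from $T$ to presheaves on $C$ correspond to functors $K:C\to E$, by
$$A^M(\Gamma)=E(K\Gamma,A).$$
For a representable arrow $f:A\to B$, the map $f^M$ is representable exactly when all extensions by pairs $(f,b)$ exist.

Let $(\Delta,p,q)$ be such an extension of $\Gamma$, and let $Z\in T/A$. By Lemma 1(a), the fibre of $(f_*Z)^M$ over $b$ is $E/A(K\Gamma\times_BA,Z)$. By Yoneda, the fibre of $(f^M)_*Z^M$ over $b$ is $E/A(K\Delta,Z)$. The canonical comparison between these fibres is precomposition with
$$(Kp,q):K\Delta\to K\Gamma\times_BA .$$
It is bijective for all $Z$ exactly when $(Kp,q)$ is invertible; for necessity, take $Z=A\times Z'$ with $Z'\in T$. So preservation of pushforwards is exactness, and models are the comprehensive diagrams.

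Natural families of maps $A^M(\Gamma)\to A^N(F\Gamma)$ correspond to transformations $\varphi$. Uemura's Beck–Chevalley condition says that extensions by pairs $(f,b)$ are preserved. His condition on a 2-cell $\sigma$ says that $a\circ\psi_\Gamma\circ K_N\sigma_\Gamma=a\circ\varphi_\Gamma$ for all $a:K_M\Gamma\to A$, which is our condition. ∎

From now on we identify models with comprehensive diagrams, so that $LM=K_M1$.

### Proof of Theorem A(2)

The proof works for any display class, with or without terminal objects.

For $P=(C,K)$, let $\mathrm{Syn}\,P$ have as objects the pairs $(\Gamma,Y)$ with a display map $d:Y\to K\Gamma$. An arrow $(\Gamma,Y)\to(\Gamma',Y')$ is a pair $(\gamma,y)$ with $d'y=K\gamma\circ d$. The functor to $E$ is $(\Gamma,Y)\mapsto Y$.

This diagram is comprehensive, since $(\Gamma,Y).Z=(\Gamma,Z)$. The morphism $\eta:\Gamma\mapsto(\Gamma,K\Gamma)$ is tight and fully faithful, and it preserves terminal objects. Moreover $(\Gamma,Y)=\eta\Gamma.Y$.

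Let $N$ be comprehensive. The following two claims give the biadjunction.

**(i) Every $(F,\varphi):P\to N$ extends along $\eta$, up to isomorphism, to a comprehensive morphism.** Let $\bar F(\Gamma,Y)$ be the extension of $F\Gamma$ by $(d,\varphi_\Gamma)$, and let $\bar\varphi$ be its map $q$. The universal property makes $\bar F$ a functor and $\bar\varphi$ natural, and gives $\bar F\eta\cong F$. Pasting shows that $\bar F$ is comprehensive.

**(ii) If $(G,\psi),(G',\psi'):\mathrm{Syn}\,P\to N$ are morphisms and $G'$ is comprehensive, every 2-cell $\sigma:G\eta\Rightarrow G'\eta$ extends uniquely.** The object $G'(\Gamma,Y)$ is the extension of $G'\eta\Gamma$ by $(d,\psi'_{\eta\Gamma})$. Naturality and the 2-cell condition force the component at $(\Gamma,Y)$ to be the arrow classified by
$$\bigl(\sigma_\Gamma\circ G(\mathrm{id},d),\ \psi_{(\Gamma,Y)}\bigr).$$
This pair satisfies the required equation because $\sigma$ is a 2-cell and $\psi$ is natural. The resulting components are natural by uniqueness. ∎

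For one-object diagrams we obtain
$$\mathrm{Mod}_T(\mathrm{Syn}\langle X\rangle,N)\simeq E(LN,X),\qquad L\,\mathrm{Syn}\langle X\rangle=X. \tag{1}$$
The counit $\mathrm{Syn}\langle LM\rangle\to M$ is $Y\mapsto 1.Y$. By exactness it is tight and fully faithful. By pasting, its essential image consists of the contextual objects. This recovers Uemura's theorem.

## 3. Generic points

A *point* of a context $\Gamma$ in a model $M=(C,K)$ is a triple $\xi=(N,F,x)$, where $(F,\varphi):M\to N$ is a morphism of models and $x:1\to F\Gamma$. Its *evaluation* is
$$e_\xi=\varphi_\Gamma\circ K_Nx:LN\to K\Gamma .$$
The point is *generic* if $e_\xi$ is invertible. This says that the closed judgments of $N$ are exactly the judgments of $M$ in context $\Gamma$.

A morphism of points $\xi\to\xi'$ is an isomorphism class of morphisms $G:N\to N'$ for which some isomorphism $GF\cong F'$ carries $Gx$ to $x'$. Then $e_{\xi'}=e_\xi\circ LG$, so the evaluations form a cocone.

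**Proposition 2.** Every context has a generic point. For every functor $h$ with domain $E$, the cocone $(he_\xi:hLN\to hK\Gamma)_\xi$ is a colimit.

*Proof.* Put $X=K\Gamma$.

*A generic point.* The category $E/X$, with its domain functor, is a large comprehensive diagram in which extensions are given by composition. Define $F_0\Delta=X\times_{K1}K\Delta$, with $\varphi$ the second projection. This morphism $M\to E/X$ is comprehensive because extensions in $M$ are exact.

Let $N_0\subset E/X$ be the full subcategory of objects with a display map over $X$ to some $F_0\Delta$. It is essentially small and closed under extensions, so it is a model. The diagonal $x_0:X\to X\times_{K1}X$ gives a point $\xi_0$ whose evaluation is the identity.

*Comparison with any point.* Let $\xi=(N,F,x)$ have evaluation $e$. Regard each $K_N\Theta$ as an object over $X$ through $K_N\Theta\to K_N1\xrightarrow{e}X$. Let $N'$ be the comma category of triples
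$$(\Theta\in N,\quad Z\in N_0,\quad z:K_N\Theta\to Z\text{ over }X),$$
with $K_{N'}(\Theta,Z,z)=Z$. Its terminal object is $(1,X,e)$.

For a display map $d:W\to Z$, let $(\Theta',p,q)$ extend $\Theta$ by $(d,z)$. Then $(\Theta',W,q)$ is an exact extension of $(\Theta,Z,z)$ by $W$. Indeed, take an arrow $(\theta,\zeta):(\Theta_1,Z_1,z_1)\to(\Theta,Z,z)$ and a lift $w:Z_1\to W$ of $\zeta$. The pair $(\theta,wz_1)$ classifies the unique suitable arrow $\Theta_1\to\Theta'$.

So $N'$ is a model. Its projections to $N$ (with $\varphi=z$) and to $N_0$ (with $\varphi=\mathrm{id}$) preserve extensions and jointly reflect them.

Define $F':M\to N'$ by $F'\Delta=(F\Delta,F_0\Delta,z_\Delta)$, with the same transformation as $F_0$. Here $z_\Delta$ has as components the structure map to $X$ and $\varphi_\Delta$. These agree over $K1$, because $\varphi$ is natural and $F1$ is terminal. The projections of $F'$ are $F$ and $F_0$, so $F'$ is comprehensive.

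Since $z_\Gamma\circ K_Nx=(e,e)=x_0e$, the pair $(x,x_0)$ is an arrow $1\to F'\Gamma$. It defines a point $\xi'$ with identity evaluation, together with morphisms
$$\xi_0\xleftarrow{\ G_0\ }\xi'\xrightarrow{\ G\ }\xi .$$

*The colimit.* Given a cocone $(c_\xi)$, the only possible factorization is $c=c_{\xi_0}(he_{\xi_0})^{-1}$. The map $LG_0$ is invertible, since $\xi_0$ and $\xi'$ are generic. Hence $c_{\xi'}=c\circ he_{\xi'}$. Precomposing with $hLG$ gives $c_\xi=c\circ he_\xi$. ∎

## 4. Proof of Theorem B

A 2-functor $\Phi$ is *over* $\mathrm{Cat}_1$ if $U\Phi=U$. A transformation is over $\mathrm{Cat}_1$ if its components have identity underlying functors.

**Remark 3.** Strictness loses no generality. Suppose $\Phi$ is a pseudofunctor with a pseudonatural equivalence $\alpha:U\Rightarrow U\Phi$, with constraints $\alpha_F:\alpha_NF\cong\Phi F\,\alpha_M$. Put
$$\Phi'M=(UM,\ K_{\Phi M}\alpha_M),\qquad \Phi'F=(F,\ \varphi_{\Phi F}\alpha_M\circ K_{\Phi N}\alpha_F).$$
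The constraints of $\Phi$ are 2-cells of diagrams, so the coherence axioms for $\alpha$ make $\Phi'$ a strict 2-functor over $\mathrm{Cat}_1$. The pairs $(\alpha_M,\mathrm{id})$ give an equivalence $\Phi'\simeq\Phi$.

For $h:E_T\to E_S$, write $h_*(C,K)=(C,hK)$. If $h$ corresponds to $H$, then $H^*=h_*$.

**Lemma 4.** Let $\Phi$ be over $\mathrm{Cat}_1$, and let $\lambda:hL\cong L\Phi$ be natural. There are unique maps $\theta_{M,\Gamma}:hK_M\Gamma\to K_{\Phi M}\Gamma$ such that
$$\theta_{M,\Gamma}\circ he_\xi=e_{\Phi\xi}\circ\lambda_N \tag{2}$$
for every point $\xi=(N,F,x)$ of $\Gamma$. If they are invertible, then $\Phi\cong h_*$ over $\mathrm{Cat}_1$.

*Proof.* Existence and uniqueness follow from Proposition 2. It remains to check naturality in $\Gamma$ and in $M$.

An arrow $\gamma:\Delta\to\Gamma$ turns a point $(N,F,x)$ of $\Delta$, with evaluation $e$, into the point $(N,F,F\gamma\circ x)$ of $\Gamma$, with evaluation $K_M\gamma\circ e$. A morphism $(G,\psi):M'\to M$ turns a point $(N,F,x)$ of $G\Gamma$ into the point $(N,FG,x)$ of $\Gamma$, with evaluation $\psi_\Gamma e$. Both operations commute with $\Phi$. By (2), the two naturality squares therefore commute after precomposition with the jointly epic family $(he_\xi)$. ∎

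**Lemma 5.** Let $H:S\to T$ be left exact, with associated functor $h$. If $h_*$ carries models and their morphisms to models and their morphisms, then $H$ is a representable map functor.

*Proof.* Let $f:A\to B$ be representable in $S$. For $z:Z\to HB$ in $T$, let $z^\flat:hZ\to B$ be its transpose. The contexts of $\mathrm{Syn}\langle Z\rangle$ are, up to isomorphism, the representable arrows into $Z$.

After transposition, an extension of the terminal object of $h_*\mathrm{Syn}\langle Z\rangle$ by $(f,z^\flat)$ is a representable arrow $Y\to Z$ with a map $Y\to HA$ over $HB$, such that
$$T/Z(W,Y)\longrightarrow T/HB(W,HA)$$
is bijective for every representable $W\to Z$.

Let $Y\to HB$ and $a:Y\to HA$ be this extension for $z=\mathrm{id}$. The morphism $\mathrm{Syn}\langle z\rangle$ is pullback along $z$, and its image under $h_*$ is comprehensive. So $z^*Y$ is the extension for $z$. Taking $W=Z$ shows that $a$ induces $T/HB(Z,Y)\cong T/HB(Z,HA)$ for every $z$. Thus $a$ is invertible, and $Hf$ is representable.

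Exactness of these extensions says that the canonical map $h(Z\times_{HB}HA)\to hZ\times_BA$ is invertible. For $V\in S/A$, Lemma 1(a) now gives
$$\begin{aligned}T/HB(Z,Hf_*V)&\cong E_S/B(hZ,f_*V)\\&\cong E_S/A(hZ\times_BA,V)\cong T/HA(Z\times_{HB}HA,HV).\end{aligned}$$
This bijection is induced by the image under $H$ of the evaluation map. So $H$ preserves pushforwards along $f$. ∎

**Proof of B(2).** The 2-functor $h_*$ sends an evaluation $e$ to $he$, and $Lh_*\mathrm{Syn}\langle-\rangle\cong h$. So the conditions are necessary.

Conversely, assume them, and put $h=L\Phi\,\mathrm{Syn}\langle-\rangle$. A morphism $F$ with $LF$ invertible is the same as a generic point of the terminal context, so $\Phi$ preserves such morphisms. Applying this to the counits $\mathrm{Syn}\langle LM\rangle\to M$ gives $\lambda:hL\cong L\Phi$.

Taking $\xi$ generic in (2) shows that $\theta$ is invertible, so $\Phi\cong h_*$. By the second hypothesis, $h$ comes from a left exact functor $H$. Lemma 5 finishes the proof. ∎

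**Proof of B(1).** A transformation $\tau:H^*\Rightarrow H'^*$ over $\mathrm{Cat}_1$ has components $\tau_{M,\Gamma}:h'K_M\Gamma\to hK_M\Gamma$. Put $t_X=\tau_{\mathrm{Syn}\langle X\rangle,1}$. This is natural in $X$, and naturality at the counits gives $\tau_{N,1}=t_{LN}$. For a point of $\Gamma$ with evaluation $e$, we get
$$\tau_{M,\Gamma}\circ h'e=he\circ\tau_{N,1}=he\circ t_{LN}=t_{K_M\Gamma}\circ h'e .$$
Taking the point generic gives $\tau_{M,\Gamma}=t_{K_M\Gamma}$. By Yoneda, $t$ corresponds to a unique transformation $H\Rightarrow H'$.

Conversely, every transformation $H\Rightarrow H'$ gives a 2-natural family of morphisms of diagrams $H^*M\to H'^*M$. For representable $f$, extensions represent the fibres of $(Hf)^M$ and $(H'f)^M$. So the morphism at $M$ is comprehensive exactly when $M$ sends the naturality square at each such $f$ to a pullback.

This holds if the squares are pullbacks in $T$. If it holds for $M=\mathrm{Syn}\langle Z\rangle$ with $Z\in T$, evaluation at the terminal context shows that $T(Z,-)$ sends the squares to pullbacks. So it holds for all $M$ exactly when the transformation is cartesian. ∎

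**Example.** The condition on generic points cannot be omitted. Let $T$ be the free finite-limit category on one object, with only the isomorphisms representable. A model is a category $C$ with a terminal object and a presheaf $V$. Replacing $V$ by the constant presheaf $V(1)$ defines a 2-functor over $\mathrm{Cat}_1$. It induces the identity on theories but is not isomorphic to the identity, so it is not of the form $H^*$.

## 5. Proof of Theorem C

The proof of B(2) used no non-invertible 2-cells. The arguments below apply to both the 2-categories and the $(2,1)$-categories, except where we distinguish them.

### Recovering the internal language

Call a model *Cauchy complete* if idempotents split in its category of contexts.

**Lemma 6.** The Cauchy complete models are bireflective. The reflection $M\to\overline M$ is tight, and on contexts it is the idempotent completion.

*Proof.* Idempotents split in $E$, so $K$ extends to the idempotent completion $\overline C$. This gives a diagram $\overline M$ with $\mathrm{Diag}(\overline M,N)\simeq\mathrm{Diag}(M,N)$ for Cauchy complete $N$. Extensions in $M$ remain extensions in $\overline M$, since their universal property passes to retracts of test objects.

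Every object $(\Gamma,Y)$ of $\mathrm{Syn}\,\overline M$ is a retract of one whose context lies in $C$: choose a retraction $r:\Gamma'\to\Gamma$ with $\Gamma'\in C$, and take $(\Gamma',(Kr)^*Y)$. The presheaf $\mathrm{Syn}\,\overline M(\eta-,(\Gamma,Y))$ is therefore a retract of a representable presheaf, so it is representable. That is, $\Gamma.Y$ exists.

The maps $K(\Gamma.Y)\to Y$ and the comparison maps $F(\Gamma.Y)\to F\Gamma.\varphi_\Gamma^*Y$ are natural in $(\Gamma,Y)$, and retracts of isomorphisms are isomorphisms. Hence $\overline M$ is a model, and a morphism out of it is comprehensive exactly when its restriction to $M$ is. ∎

Call $M$ *rigid* if no morphism of models with domain $M$ has a non-identity automorphism.

**Lemma 7.** A model is rigid if and only if every context is a retract of a contextual object.

*Proof.* By (1), an automorphism of $F:M\to N$ restricts to the identity along the counit $\mathrm{Syn}\langle LM\rangle\to M$. So it is the identity at contextual objects, and hence at their retracts.

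For the converse, let $M=(C,K)$ and let $\mathbf y$ be the Yoneda embedding of $C$. Let $N$ be the category of pairs $(\Gamma,V\to\mathbf y\Gamma)$, where $V\to\mathbf y\Gamma$ is a map of presheaves whose fibres have at most two elements. Its arrows are commutative squares. Put $K_N(\Gamma,V)=K\Gamma$. This is a model, with terminal object $(1,\mathbf y1)$ and
$$(\Gamma,V).Y=\bigl(\Gamma.Y,\ V\times_{\mathbf y\Gamma}\mathbf y(\Gamma.Y)\bigr).$$

Let $Q\Gamma\subset\mathbf y\Gamma$ be the sieve of arrows that factor through a contextual object. It is functorial in $\Gamma$, and $Q1=\mathbf y1$.

Moreover, $Q(\Gamma.Y)$ is the inverse image of $Q\Gamma$ under $p$. One inclusion is clear. For the other, suppose $\delta:\Theta\to\Gamma.Y$ and $p\delta$ factors through $\gamma:\Xi\to\Gamma$ with $\Xi$ contextual. Then $\delta$ factors through the contextual object $\Xi.(K\gamma)^*Y$.

Pushouts of presheaves are stable under pullback. Hence
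$$F\Gamma=(\Gamma,\ \mathbf y\Gamma\sqcup_{Q\Gamma}\mathbf y\Gamma),\qquad\varphi=\mathrm{id},$$
is a morphism of models. Exchanging the two summands is an automorphism of $F$. If $M$ is rigid, this is the identity, so $Q\Gamma=\mathbf y\Gamma$ for all $\Gamma$. Thus $\mathrm{id}_\Gamma$ factors through a contextual object. ∎

**Proof of C(1).** By (1) and Lemmas 6 and 7, the assignment $X\mapsto\overline{\mathrm{Syn}\langle X\rangle}$ identifies $\mathrm{Th}_T$ with the rigid Cauchy complete models. A biequivalence $\Phi$ over $\mathrm{Cat}_1$ preserves and reflects both properties. It therefore induces an equivalence $h:E_T\to E_S$, and it commutes with the reflection of Lemma 6. Naturally in $M$ and $X$,
$$\begin{aligned}E_T(LM,X)&\simeq\mathrm{Mod}_T\bigl(\overline{\mathrm{Syn}\langle X\rangle},\overline M\bigr)\\&\simeq\mathrm{Mod}_S\bigl(\overline{\mathrm{Syn}\langle hX\rangle},\overline{\Phi M}\bigr)\simeq E_S(L\Phi M,hX).\end{aligned}$$
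Hence $hL\cong L\Phi$.

As a biequivalence over $\mathrm{Cat}_1$, $\Phi$ also induces an equivalence between the points of $\Gamma$ in $M$ and the points of $\Gamma$ in $\Phi M$. By Proposition 2, both $(he_\xi)$ and $(e_{\Phi\xi}\lambda_N)$ are then colimit cocones on the same diagram. So the maps $\theta$ of Lemma 4 are invertible, and $\Phi\cong h_*$.

The equivalence $h$ comes from an equivalence of categories $H:S\to T$, which is a representable map functor by Lemma 5. By Remark 3, the same argument applies to an inverse of $\Phi$. So the inverse of $H$ is a representable map functor too. ∎

### Recovering the category of contexts

**Proposition 8.** Every biequivalence $\Phi:\mathrm{Mod}_T\to\mathrm{Mod}_S$ satisfies $U\Phi\simeq U$.

*Proof.* Let $\bot$ and $\top$ be the initial and terminal objects of $E$. By Lemma 1(a), the domain of a display map into $\bot$ has exactly one map to each object of $T$. So such display maps are invertible.

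For $J\in\mathrm{Cat}_1$, the constant diagram $\nabla J=(J,\bot)$ is therefore a model. Let $\mathcal Z$ be the class of models $N$ with $LN\cong\bot$. The definitions give three facts.

**(a)** A morphism $M\to\nabla J$ is just a functor that preserves the terminal object and inverts all projections $\Gamma.Y\to\Gamma$. Hence $\nabla1$ is biterminal, and $(C,K)\times\nabla J=(C\times J,K\circ\mathrm{pr}_1)$.

**(b)** For $N\in\mathcal Z$, we have $\mathrm{Mod}_T(\nabla J,N)\cong\mathrm{Cat}_1(J,UN)$. Indeed, $\varphi$ is determined by its component at the terminal object, which is unique.

**(c)** The model $I=\mathrm{Syn}\langle\top\rangle$ is bi-initial, and $I\times\nabla J\cong\mathrm{Syn}(J,\top)$. Thus
$$\mathrm{Mod}_T(I\times\nabla J,M)\simeq\mathrm{Cat}_1(J,UM), \tag{3}$$
pseudonaturally in $J$ and $M$.

We now characterize enough of the models $\nabla J$ in terms that $\Phi$ must preserve.

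*Step 1: $N\in\mathcal Z$ exactly when every rigid model has a unique morphism to $N$, up to isomorphism.*

Sufficiency follows from (1), since $\mathrm{Syn}\langle X\rangle$ is rigid. Conversely, let $N\in\mathcal Z$ and let $M$ be rigid. There is a morphism $M\to\nabla1\to N$. All contextual objects of $N$ are terminal. By Lemma 7, any morphism $M\to N$ sends every context to a terminal object. The components of its transformation $\varphi$ then have initial domain, so the morphism is unique up to isomorphism.

Put $\Omega=\nabla[1]$, where $[1]=\{0<1\}$. Call a family $(G_i)$ with common domain *jointly monic* if $G_iF\cong G_iF'$ for all $i$ implies $F\cong F'$.

*Step 2: a model $N\in\mathcal Z$ has a jointly monic family of morphisms to $\Omega$ exactly when $N\simeq\nabla J$ for a poset $J$ with a top element.*

For such a poset, morphisms into $\nabla J$ are determined by their values on objects. So the characteristic maps of the principal upper sets are jointly monic.

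Conversely, let $(G_i:N\to\Omega)$ be jointly monic, and let $\gamma,\gamma'$ be parallel arrows of $UN$. Let $J_0$ be a parallel pair with a terminal object adjoined. By (b), the pairs $(\gamma,\gamma)$ and $(\gamma,\gamma')$ define two morphisms $\nabla J_0\to N$. They have the same composite with every $G_i$, so they are isomorphic. This forces $\gamma=\gamma'$. Hence $UN$ is a preorder.

Next let $a,a':K_N\Gamma\to A$ with $A\in T$, and let $P$ be the diagram $A\to\top$ on $[1]$. The pairs $(\Gamma,a)$ and $(\Gamma,a')$ define morphisms $P\to N$ with the same composite with every $G_i$. Their extensions to $\mathrm{Syn}\,P$ are therefore isomorphic. As $UN$ is a preorder, $a=a'$. There is also at least one map $K_N\Gamma\to K_N1\cong\bot\to A$. Thus $K_N\Gamma\cong\bot$ for all $\Gamma$, as required.

*Step 3: up to equivalence, $\Omega$ is the only non-biterminal member of $\mathcal Z$ with a monic morphism to every non-biterminal member of $\mathcal Z$.*

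A non-biterminal $N\in\mathcal Z$ has a non-terminal context. The corresponding morphism $\Omega\to N$ is monic, because it sends $0$ and $1$ to non-isomorphic objects.

Any model with the stated property has a monic morphism to $\Omega$. By Step 2 it is equivalent to $\nabla J$ for a poset $J$. Testing with morphisms out of $\Omega$ gives $|J|\le2$, so $J\cong[1]$.

*Step 4: conclusion.* By Steps 1 and 3, $\Phi\Omega\simeq\Omega$. Also, $\Phi$ preserves bi-initial objects and products. In the 2-categorical case, (3) with $J=[1]$ says that $I\times\Omega$ represents $U$, and we are done.

In the $(2,1)$-categorical case, Step 2 and (b) give $\Phi\nabla\simeq\nabla\Psi$, where $\Psi$ is a self-equivalence of the category $\mathrm{Pos}_1$ of posets with top and top-preserving monotone maps. Since $\Psi[1]\cong[1]$, there are natural bijections
$$J\cong\mathrm{Pos}_1([1],J)\cong\mathrm{Pos}_1([1],\Psi J)\cong\Psi J .$$
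They preserve top elements, by naturality for the map from the one-point poset. So the bijection for $[1]$ is an order isomorphism. In any $J$, we have $x\le y$ exactly when $\chi x\le\chi y$ for all $\chi:J\to[1]$. Hence all these bijections are order isomorphisms, and $\Psi\cong\mathrm{id}$.

Apply (3) to the ordinal $[n]$ with a new top element adjoined. We obtain equivalences of groupoids
$$\mathrm{Fun}([n],UM)^{\simeq}\ \simeq\ \mathrm{Fun}([n],U\Phi M)^{\simeq},$$
pseudonatural in $[n]$ and $M$. Rezk's nerve $C\mapsto\mathrm{Fun}([\bullet],C)^\simeq$ is fully faithful on the $(2,1)$-category of categories [13, §3]. Therefore $U\simeq U\Phi$. ∎

**Proof of C(2).** Existence follows from Proposition 8, Remark 3 and C(1). If $H^*\simeq H'^*$, composing with $L$ and $\mathrm{Syn}\langle-\rangle$ gives $h\cong h'$, and so $H\cong H'$. ∎

## 6. Proof of Theorem D

### Context doctrines

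A pseudomonad $(\mathsf D,\eta,\mu)$ is *colax idempotent* if its unit constraint is the unit of an adjunction $\eta\mathsf D\dashv\mu$. We use the duals of two standard results.

- By [8, 10], a pseudoalgebra for such a pseudomonad amounts to an object $P$ for which $\eta_P$ has a right adjoint $a_P$ with invertible unit. The pseudomorphisms are the $F:P\to Q$ whose mate $Fa_P\Rightarrow a_Q\mathsf DF$ is invertible. All 2-cells between them are algebra 2-cells.
- By [11], a colax idempotent pseudomonad is determined by arrows $\eta_P:P\to\mathsf DP$ with the following properties. Every $P\to\mathsf DQ$ has a right Kan extension along $\eta_P$ with invertible 2-cell. Identities are such extensions. Such extensions preserve one another.

Let $E^{\mathrm{op}}$ be locally finitely presentable, and let $\mathsf D$ be a pseudomonad on $\mathrm{Diag}^\circ(E)$. Write $\mathsf D\langle X\rangle=(C_X,\kappa)$. For $u:Y\to X$, write $\mathsf D\langle u\rangle=(u^*,\varphi_u)$.

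Let $\pi:\mathcal C\to E$ be the fibration with fibres $C_X$. The functors $\kappa$ assemble into $\kappa:\mathcal C\to E$, which sends the arrow over $u$ given by $g:c'\to u^*c$ to $\varphi_u\circ\kappa g$.

A diagram $P=(C,K)$ is the Grothendieck construction of the one-object diagrams $\langle K\Gamma\rangle$. It has inclusions $i_\Gamma:\langle K\Gamma\rangle\to P$, and each $\gamma:\Delta\to\Gamma$ gives a 2-cell $i_\Delta\langle K\gamma\rangle\Rightarrow i_\Gamma$. Applying $\mathsf D$ to these data gives a comparison morphism
$$\int_{\Gamma\in C}\mathsf D\langle K\Gamma\rangle=(C\times_E\mathcal C,\ \kappa)\longrightarrow\mathsf DP. \tag{4}$$
It is pseudonatural in $P$, where $(F,\varphi)$ acts on the left by $(\Gamma,c)\mapsto(F\Gamma,\varphi_\Gamma^*c)$.

**Definition.** A *context doctrine* is a colax idempotent pseudomonad $\mathsf D$ on some such $\mathrm{Diag}^\circ(E)$ satisfying three conditions.

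- **(D1)** The comparison (4) is always an equivalence.
- **(D2)** The components of $\eta$ and $\mu$ are tight, and $\eta_{\langle X\rangle}$ selects a terminal object of $C_X$.
- **(D3)** The pseudofunctor $X\mapsto C_X$ sends filtered colimits in $E^{\mathrm{op}}$ to bicolimits.

A *tight algebra* is a pseudoalgebra whose structure map is tight and whose underlying category has a terminal object. With the pseudomorphisms that preserve terminal objects, these form a 2-category $\mathrm{Alg}(\mathsf D)$.

**Lemma 9.** For every display class $R$, $\mathrm{Syn}$ is a colax idempotent pseudomonad satisfying (D1) and (D2), and $\mathrm{Alg}(\mathrm{Syn})\simeq\mathrm{Comp}(E,R)$. For $R=R_T$, it also satisfies (D3).

*Proof.* Claims (i) and (ii) in §2 show that the right Kan extensions along $\eta$ exist and are exactly the comprehensive morphisms. These include the identities and are closed under composition. So $\mathrm{Syn}$ is a colax idempotent pseudomonad. Here $C_X$ is the category of display maps into $X$, and $\mu$ composes display maps. This gives (D1) and (D2).

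An extension $\Gamma.Y$ is exactly a universal arrow $(p,q):\eta\Delta\to(\Gamma,Y)$. If all extensions exist, then $a(\Gamma,Y)=\Gamma.Y$, with $\varphi_a=q$, is right adjoint to $\eta$ in $\mathrm{Diag}^\circ(E)$. The unit is invertible because $\eta$ is fully faithful. Conversely, for any right adjoint $a$, the 2-cell condition on the counit forces $\varphi_a=q$. Thus $a$ is tight exactly when the extensions are exact. The mate of a morphism consists of its comparison maps, so pseudomorphisms are comprehensive morphisms.

Finally, let $R=R_T$, and let $X=\lim X_i$ be a cofiltered limit. Any map $X\to B$ with $B\in T$ factors through some $X_i$, so every display map into $X$ comes from some stage. For display maps $Y\to X_i$ and $X_i\times_BA\to X_i$, the arrows between their pullbacks to $X$ form the set
$$E/B(X\times_{X_i}Y,A)=\operatorname*{colim}_{j\to i}E/B(X_j\times_{X_i}Y,A).$$
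This is (D3). ∎

**Lemma 10.** Let $\mathsf D$ be a context doctrine, and write $E=E_T$ for a small category $T$ with finite limits. Then $\mathrm{Alg}(\mathsf D)\simeq\mathrm{Comp}(E,R)$ for a display class $R$ in which every arrow is a pullback of an arrow of $R\cap T$.

*Proof.* By (D2), the units give a section $t$ of $\pi$ that selects terminal objects of the fibres and is stable under reindexing. We have $\kappa t\cong\mathrm{id}$, and we treat this as an identity. For $c\in C_X$, let $d_c:\kappa c\to X$ be the image under $\kappa$ of $c\to tX$. By (D1), we may identify $\mathsf D(C,K)$ with $C\times_E\mathcal C$, so that $\eta\Gamma=(\Gamma,tK\Gamma)$.

*Step 1: universal arrows.* Consider the free algebra $M=\mathsf D\langle X\rangle$, for which $\eta_M\dashv\mu$. We have $\mathsf D\eta(c)=(tX,c)$ and $\mu\circ\mathsf D\eta\cong\mathrm{id}$. The counit therefore gives a universal arrow
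$$\eta_M(c)=(c,t\kappa c)\longrightarrow(tX,c).$$
Let $v_c:t\kappa c\to c$ be its second component, which lies over $d_c$. The counit and the constraint are 2-cells of diagrams, so $\kappa v_c=\mathrm{id}$. Universality says that, for $c'\in C_X$,
$$C_X(c',c)\longrightarrow\{\text{arrows }t\kappa c'\to c\text{ over }d_{c'}\},\qquad g\mapsto v_c\circ t\kappa g, \tag{5}$$
is bijective.

*Step 2: arrows out of $tY$.* Let $u:Y\to X$, with cartesian lift $\bar u:u^*c\to c$. Since $\mathsf D\langle u\rangle$ is an algebra morphism, its image under $\mathsf D$ sends the arrow of Step 1 to a universal arrow. The second component $v'$ of that arrow satisfies $\bar uv'=v_c\circ t\kappa\bar u$.

By universality, every $s:tY\to u^*c$ in $C_Y$ has the form $v'\circ t\kappa g$. Hence $\bar us=v_c\circ t\kappa(\bar ug)$. As $u$ varies, this shows that every arrow $tY\to c$ of $\mathcal C$ has the form $v_c\circ ty$. Since $\kappa(v_c\circ ty)=y$, the map
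$$\kappa:\mathcal C(tY,c)\longrightarrow E(Y,\kappa c) \tag{6}$$
is bijective. The arrow corresponding to $y$ lies over $d_cy$.

*Step 3: the display class.* By (5) and (6), the functor $c\mapsto d_c$ from $C_X$ to $E/X$ is fully faithful. By (6) and cartesianness of $\bar u$, we have $E/Y(Z,\kappa u^*c)\cong E/X(Z,\kappa c)$ for every $Z\to Y$. So $\kappa\bar u$ exhibits $d_{u^*c}$ as the pullback of $d_c$ along $u$.

Let $R$ consist of the arrows isomorphic to some $d_c$. It contains the isomorphisms and is stable under pullback.

For composition, take $c\in C_X$ and $c'\in C_{\kappa c}$. Let $(p,w):\eta_M\mu(c,c')\to(c,c')$ be the counit. The map $\kappa w$ is invertible because $\mu$ is tight, and
$$d_{\mu(c,c')}=d_c\circ\kappa p=d_c\circ d_{c'}\circ\kappa w .$$
So $R$ is a display class.

We have identified $\mathcal C$ with the full subcategory of the arrow category of $E$ spanned by $R$. By (D1), $(\mathsf D,\eta)\simeq(\mathrm{Syn},\eta)$. The algebras of a colax idempotent pseudomonad depend only on its underlying pseudofunctor and unit. Lemma 9 now gives $\mathrm{Alg}(\mathsf D)\simeq\mathrm{Comp}(E,R)$.

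*Step 4: finiteness.* By (D3), every display map is a pullback of a display map $A\to B$ with $B\in T$. Write $A=\lim A_i$, a cofiltered limit with $A_i\in T/B$. By (D3) again, the diagonal section of $A\times_BA\to A$ comes from a section of some $A_i\times_BA\to A_i$. Thus $A$ is a retract of $A_i$, and so it lies in $T$. ∎

**Lemma 11.** Let $R$ be a display class in which every arrow is a pullback of an arrow of $R\cap T$. Then $\mathrm{Comp}(E,R)$ has small conical bilimits if and only if all arrows of $R\cap T$ are exponentiable in $T$.

*Proof.* An arrow $f:A\to B$ of $T$ is exponentiable exactly when $f^*:E/B\to E/A$ preserves small colimits. Necessity follows from Lemma 1(a). For sufficiency, $(f^*)^{\mathrm{op}}$ is then a functor between locally finitely presentable categories that preserves limits and colimits. It has a left adjoint, which preserves finitely presentable objects [1]. This adjoint restricts to a pushforward $T/A\to T/B$.

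Conical bilimits in $\mathrm{Diag}(E)$ are computed as follows. Take the pseudolimit of the underlying categories, whose objects are coherent families $(\Gamma_i)$, and put
$$K(\Gamma_i)_i=\operatorname{colim}_iK_i\Gamma_i\quad\text{in }E. \tag{7}$$
The transformations $\varphi$ of the projections are the colimit injections. The universal property follows from those of the pseudolimit and of these colimits.

Suppose the arrows of $R\cap T$ are exponentiable, and form this bilimit for a system of comprehensive diagrams and morphisms. Let $f:A\to B$ lie in $R\cap T$, and let $b:K(\Gamma_i)_i\to B$ have components $b_i$. The extensions of the $\Gamma_i$ by $(f,b_i)$ form a coherent family, because the transition morphisms are comprehensive. This family is an extension by $(f,b)$, as the universal property is checked componentwise. It is exact because $f^*$ preserves the colimit (7). A morphism into the bilimit is comprehensive exactly when its components are. So the bilimit is also a bilimit in $\mathrm{Comp}(E,R)$.

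Conversely, suppose $\mathrm{Comp}(E,R)$ has small conical bilimits. Its inclusion into $\mathrm{Diag}(E)$ preserves them, because it has the left biadjoint $\mathrm{Syn}$. Let $(X_i)$ be a small diagram in $E/B$, and let $M$ be the bilimit of the $\mathrm{Syn}\langle X_i\rangle$. By (7), $K_M1=\operatorname{colim}X_i$, with its induced map $b$ to $B$.

Extend $1\in M$ by $(f,b)$. The projections are comprehensive, so the components of this extension are the $X_i\times_BA$. Exactness and (7) give
$$(\operatorname{colim}X_i)\times_BA\cong\operatorname{colim}(X_i\times_BA)$$
by the canonical map. Hence $f$ is exponentiable. ∎

**Proof of Theorem D.** For a type theory $T$, Theorem A and Lemmas 9 and 11 show that $\mathrm{Mod}_T$ has the two stated properties.

Conversely, suppose $\mathrm{Alg}(\mathsf D)$ has small conical bilimits. Lemma 10 gives $\mathrm{Alg}(\mathsf D)\simeq\mathrm{Comp}(E_T,R)$. By Lemma 11, the class $R\cap T$ makes $T$ a type theory, and $R=R_T$. Theorem A gives $\mathrm{Alg}(\mathsf D)\simeq\mathrm{Mod}_T$. All these biequivalences preserve the underlying categories, which proves the version over $\mathrm{Cat}_1$. ∎

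By Theorem C, the type theory obtained here is unique up to equivalence.
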